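\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{{\mathsf L}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{0-Hecke Modules, Braid-Compatibility, and the Weak Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Searles proved that every ascent-compatible subset of a Coxeter group $W$ spans a module of the $0$-Hecke algebra. We replace their hypothesis with a necessary and sufficient condition, which we call \emph{braid-compatibility}. In types $A$, $B$, and $D$, we prove that there are $2^{(1/2+o(1))|W|}$ ascent-compatible sets, whereas braid-compatible sets yield $2^{(2/3+o(1))|W|}$ isomorphism classes of indecomposable modules. We also classify the modules up to isomorphism for convex sets with a least element, for convex sets with a greatest element, and for all dual plactic classes. The same isomorphism criterion is shown to fail for poset modules.
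\end{abstract}

\maketitle

\section{Introduction}

Modules of the $0$-Hecke algebra $H_W(0)$ of a Coxeter system $(W,S)$ are tied to quasisymmetric functions by characteristic maps, due to Duchamp, Krob, Leclerc, and Thibon \cite{DKLT} in type $A$ and to Huang \cite{Huang} in type $B$. Many of the modules studied in this connection have a common form. The basis is a subset $X$ of $W$, the generators move basis elements upward in the weak order, and an element that leaves $X$ is replaced by $0$. Examples include poset modules \cite{DHT,KS}, weak Bruhat interval modules \cite{JKLO,BS}, and dual plactic class modules \cite{KLO26}.

This rule does not define a module for every $X$. Searles \cite{Searles} found a sufficient condition in type $A$, called \emph{ascent-compatibility}, and Defant and Searles \cite[Theorem~3.1]{DS} proved its sufficiency for every Coxeter group. They deduced that a convex subset of the weak order with a greatest element spans a module. They also noted two natural families of subsets of the hyperoctahedral group that fail their condition.

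In Section~\ref{sec:braid}, we determine exactly when the rule defines a module $\CC X$. The condition, which we call \emph{braid-compatibility}, is that $X$ contains a weak order interval as soon as it contains one maximal chain of that interval. It is enough to test the intervals that are cosets of rank-$2$ parabolic subgroups. In particular, every convex set spans a module, and so do the sets in both families left out in \cite{DS}.

Section~\ref{sec:iso} concerns isomorphisms. Liao, Yang, and Yu \cite{LYY} proved a conjecture of Kim, Lee, and Oh \cite{KLO24} by showing that two intervals give isomorphic modules exactly when they differ by a descent-preserving right translation. Kim, Lee, and Oh \cite{KLO26} obtained a criterion of this kind for two dual plactic classes of the same shape, provided that one of them is an interval. We prove that an arbitrary finite-dimensional module $\CC X$ determines certain pieces of $X$, its \emph{strong components}, up to such translations. This classifies all dual plactic class modules. We also extend the theorem of \cite{LYY} to convex sets that are bounded on just one side, and we show that it does not extend to poset modules.

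In Sections~\ref{sec:count} and~\ref{sec:indec}, we measure what is gained by removing the hypothesis of ascent-compatibility. Let $W$ be $S_n$, $B_n$, or $D_n$, and let $n\to\infty$. We prove that the numbers of ascent-compatible and of braid-compatible subsets of $W$ are
\[2^{(1/2+o(1))|W|}\qquad\text{and}\qquad 2^{(2/3+o(1))|W|},\]
respectively. Our last theorem shows that the second estimate remains true when we count only indecomposable modules, and count them up to isomorphism. It follows that almost none of the indecomposable modules $\CC X$ can be obtained from an ascent-compatible set, even as a direct summand.

\section{Preliminaries}

\subsection{Coxeter groups and the weak order}
The facts in this subsection can be found in \cite[Chapters~2, 3, and~8]{BB}. Let $(W,S)$ be a Coxeter system with length function $\ell$, and let $m(s,t)$ be the order of $st$. The set of \dfn{descents} of $x\in W$ is $\Des(x)=\{s\in S:\ell(sx)<\ell(x)\}$; the other elements of $S$ are \dfn{ascents} of $x$. The \dfn{left weak order} $\leq_\LL$ has a cover relation $x\lessdot sx$ for each ascent $s$ of $x$. We regard this relation as an \dfn{edge} with \dfn{label} $s$, and we regard subsets of $W$ as induced subgraphs of the resulting graph. All chains in this paper are saturated. A set is \dfn{convex} if it contains the interval $[x,y]_\LL$ whenever it contains $x$ and $y$.

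Reading labels identifies the maximal chains of $[x,y]_\LL$ with the reduced words for $yx^{-1}$. By the Matsumoto--Tits theorem, any two of these words are related by a sequence of braid moves.

For $K\subseteq S$, let $W_K$ be the subgroup generated by $K$. Each coset $W_Kx$ has a shortest element $u$, and $\ell(wu)=\ell(w)+\ell(u)$ for all $w\in W_K$. If $K=\{s,t\}$ and $2\leq m(s,t)<\infty$, we call the coset a \dfn{polygon}. A polygon is an interval with exactly two maximal chains, its \dfn{sides}. Each side has $m(s,t)$ edges.

The Bruhat order $\leq$ refines $\leq_\LL$. By the lifting property, the maps $x\mapsto\max(x,sx)$ and $x\mapsto\min(x,sx)$ preserve the Bruhat order.

When $W$ is $S_n$, $B_n$, or $D_n$, we identify $x$ with its \dfn{word} $z_1\cdots z_n$, where $z_i=x^{-1}(i)$. For $i\geq1$, left multiplication by $s_i$ exchanges $z_i$ and $z_{i+1}$, and $s_i$ is a descent if and only if $z_i>z_{i+1}$. In $B_n$, the generator $s_0$ negates $z_1$ and is a descent if and only if $z_1<0$. In $D_n$, it replaces $(z_1,z_2)$ by $(-z_2,-z_1)$ and is a descent if and only if $z_1+z_2<0$.

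\subsection{0-Hecke algebras and ascent-compatibility}
The $\CC$-algebra $H_W(0)$ has generators $\pi_s$ for $s\in S$, subject to $\pi_s^2=-\pi_s$ and the braid relations of $W$. For $X\subseteq W$, let $\CC X$ be the vector space with basis $X$. The operators considered in \cite{DS} are
\begin{equation}\label{eq:pi}
\pi_s(x)=\begin{cases}-x&\text{if }s\in\Des(x),\\ sx&\text{if }s\notin\Des(x)\text{ and }sx\in X,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The set $X$ is \dfn{ascent-compatible} if $su\in X\iff tv\in X$ whenever $u,v\in X$ and $s,t\in S$ satisfy $u\lessdot su$, $v\lessdot tv$, and $u^{-1}su=v^{-1}tv$.

To remove signs, put $p_s=-\pi_s$, and let $\widehat x$ be $(-1)^{\ell(x)}x$ if $x\in X$ and $0$ otherwise. Then \eqref{eq:pi} says that for $x\in X$,
\begin{equation}\label{eq:p}
p_s\widehat x=\widehat y,\qquad\text{where }y=\max(x,sx).
\end{equation}
Thus $p_s$ is idempotent, and its image is spanned by the elements of $X$ having $s$ as a descent.

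\section{Braid-Compatibility}\label{sec:braid}

Let us call $X\subseteq W$ \dfn{braid-compatible} if every polygon that has a side contained in $X$ is itself contained in $X$. The rank-$2$ computation below is in essence the one in the proof of \cite[Theorem~3.1]{DS}, arranged so that it also gives a converse.

\begin{theorem}\label{thm:braid}
Let $(W,S)$ be any Coxeter system, and let $X\subseteq W$. The following are equivalent.
\begin{enumerate}[\normalfont(I)]
\item The operators \eqref{eq:pi} make $\CC X$ an $H_W(0)$-module.
\item The set $X$ is braid-compatible.
\item Every interval $[x,y]_\LL$ that has a maximal chain contained in $X$ is itself contained in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The quadratic relations hold for every $X$, so (I) says that the operators $p_s$ satisfy the braid relations. Fix $x\in X$ and distinct $s,t\in S$ with $m=m(s,t)<\infty$, and let $[u,v]_\LL$ be the polygon $W_{\{s,t\}}x$. Each of the two alternating words of length $m$ in $s$ and $t$ defines a walk from $x$, in which a letter $r$ takes $y$ to $\max(y,ry)$. By \eqref{eq:p}, the corresponding product of operators sends $\widehat x$ to $0$ if the walk leaves $X$. Otherwise, it sends $\widehat x$ to $\widehat y$, where $y$ is the end of the walk.

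If $x\neq u$, then $[x,v]_\LL$ is a chain with at most $m-1$ edges. Each walk pauses at most once before reaching $v$, so both walks visit exactly the elements of this chain. Hence the two products agree on $\widehat x$. If $x=u$, then the walks are the two sides of the polygon, and the products agree if and only if $X$ contains both sides or neither. This proves that (I) and (II) are equivalent.

A braid move changes a maximal chain of $[x,y]_\LL$ by replacing one side of a polygon with the other. Therefore (II) implies (III) by the Matsumoto--Tits theorem. Finally, (III) implies (II) because polygons are intervals.
\end{proof}

\begin{corollary}\label{cor:convex}
If $X\subseteq W$ is convex, then $\CC X$ is an $H_W(0)$-module.
\end{corollary}

For instance, $\{e,s_1,s_2,s_2s_1\}\subseteq S_3$ is convex but not ascent-compatible. Kazhdan--Lusztig left cells \cite{KL} are also convex, since the left preorder is monotone along chains of the left weak order. The left cells of $S_n$ are the \dfn{dual plactic classes}, that is, the sets of elements whose words form a Knuth class.

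We now turn to the two families in $B_n$ that were studied by Mayorova and Vassilieva \cite{MV} and whose inverses were found in \cite{DS} not to be ascent-compatible in general. The \dfn{type-$B$ Knuth class} $C_T^B$ consists of the signed permutations with domino insertion tableau $T$. For $\sigma\in B_n$, let $a_1,\ldots,a_p$ and $b_1,\ldots,b_{n-p}$ be the positive and the negative entries of $\sigma(1)\cdots\sigma(n)$, read from left to right. Then $\sigma$ belongs to the set $\mathcal A_n^B$ of \dfn{signed arc permutations} if the list $-b_{n-p},\ldots,-b_1,a_1,\ldots,a_p$ is a cyclic rotation of $1,\ldots,n$. Recall that the characteristic $\ch^B$ is additive on composition factors. It sends the one-dimensional module on which $\pi_s$ acts by $-1$ for $s\in I$, and by $0$ otherwise, to the type-$B$ fundamental quasisymmetric function $F_I^B$.

\begin{corollary}
If $X$ is $(C_T^B)^{-1}$ or $(\mathcal A_n^B)^{-1}$, then $\CC X$ is an $H_{B_n}(0)$-module, and $\ch^B(\CC X)=\sum_{x\in X}F^B_{\Des(x)}$.
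\end{corollary}

\begin{proof}
Embed $B_n$ in the symmetric group on $\{-n,\ldots,-1,1,\ldots,n\}$. This embedding preserves the left weak order, and two signed permutations have the same domino insertion tableau if and only if their images have the same Robinson--Schensted insertion tableau \cite{BV,vL}. Hence $(C_T^B)^{-1}$ is the preimage of a left cell, so it is convex.

If $n\leq2$, then $\mathcal A_n^B=B_n$, so assume $n\geq3$. For $x=\sigma^{-1}$, the list attached to $\sigma$ arranges the numbers $a\in\{1,\ldots,n\}$ in increasing order of $x(a)$. Two numbers change their relative order at most once along a chain, so the elements $x$ with a given list form a convex set. Along an edge, the list changes by at most one transposition, which cannot turn one cyclic rotation into another. Thus every chain in $(\mathcal A_n^B)^{-1}$ stays in one of these convex sets, and condition (III) holds.

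In both cases, filtering $\CC X$ by length gives the characteristic.
\end{proof}

\section{Isomorphisms}\label{sec:iso}

Say that $X,Y\subseteq W$ are \dfn{equivalent} if there is $g\in W$ such that $Y=Xg$ and $\Des(xg)=\Des(x)$ for all $x\in X$. If braid-compatible sets $X$ and $Y$ are equivalent, then $\widehat x\mapsto\widehat{xg}$ is a module isomorphism by \eqref{eq:p}. We study the converse.

For a module homomorphism $f\colon\CC X\to\CC Y$, let $f(y,x)$ be the coefficient of $\widehat y$ in $f(\widehat x)$. We set $f(y,x)=0$ if $x\notin X$ or $y\notin Y$.

\begin{lemma}\label{lem:matrix}
If $f(y,x)\neq0$, then $\Des(x)\subseteq\Des(y)$. Moreover, if $s$ is an ascent of both $u$ and $v$, and if $u\in X$ and $sv\in Y$, then
\begin{equation}\label{eq:three}
f(sv,su)=f(v,u)+f(sv,u).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $f$ maps the image of $p_s$ into the image of $p_s$. For the second, compare the coefficients of $\widehat{sv}$ in $f(p_s\widehat u)=p_sf(\widehat u)$.
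\end{proof}

Call an edge $x\lessdot sx$ \dfn{strong} if $\Des(x)\not\subseteq\Des(sx)$. The \dfn{strong components} of $X$ are the connected components of the graph on $X$ that retains only the strong edges. In $S_n$, the strong edges are the elementary Knuth relations on words. The idea of following descent sets along such edges goes back to Vogan's generalized $\tau$-invariant \cite{Vogan}.

\begin{theorem}\label{thm:strong}
Let $X,Y\subseteq W$ be finite braid-compatible sets with $\CC X\cong\CC Y$. Then there is a bijection from the strong components of $X$ to those of $Y$ that sends each component to an equivalent one.
\end{theorem}

\begin{proof}
Let $f\colon\CC X\to\CC Y$ be an isomorphism. Form a directed graph on the disjoint union of $X$ and $Y$, with an arrow $x\to y$ if $f(y,x)\neq0$ and an arrow $y\to x$ if $f^{-1}(x,y)\neq0$. Consider a closed walk $w_0\to w_1\to\cdots\to w_k=w_0$. By Lemma~\ref{lem:matrix}, all the $w_i$ have the same descent set $I$. Say that $w_i$ \dfn{admits} $s$ if $sw_i$ lies in the same set ($X$ or $Y$) as $w_i$ and is joined to $w_i$ by a strong edge. We claim that if one $w_i$ admits $s$, then all do, and $sw_0\to\cdots\to sw_k$ is a closed walk. Let $h\in\{f,f^{-1}\}$ be the map that gives the arrow $w_i\to w_{i+1}$.

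\medskip\noindent{\bf Case 1.} Suppose $s\notin I$ and $w_{i+1}$ admits $s$. Then $I\not\subseteq\Des(sw_{i+1})$, so $h(sw_{i+1},w_i)=0$. By \eqref{eq:three}, we have $h(sw_{i+1},sw_i)=h(w_{i+1},w_i)\neq0$. Thus $sw_i\to sw_{i+1}$ is an arrow. In particular, $\Des(sw_i)\subseteq\Des(sw_{i+1})$, so $I\not\subseteq\Des(sw_i)$, and $w_i$ admits $s$.

\medskip\noindent{\bf Case 2.} Suppose $s\in I$ and $w_i$ admits $s$. Then $\Des(sw_i)\not\subseteq I$, so $h(w_{i+1},sw_i)=0$. Applying \eqref{eq:three} with $u=sw_i$ and $v=sw_{i+1}$ again gives $h(sw_{i+1},sw_i)=h(w_{i+1},w_i)\neq0$. Thus $sw_i\to sw_{i+1}$ is an arrow, $\Des(sw_{i+1})\not\subseteq I$, and $w_{i+1}$ admits $s$.

\medskip
The claim follows by going around the walk. Now suppose $x\in X$ and $y\in Y$ lie on a common closed walk. Repeated use of the claim shows that right multiplication by $x^{-1}y$ is a descent-preserving bijection from the strong component of $x$ to that of $y$.

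Nonzero terms in the determinants of $f$ and $f^{-1}$ provide bijections $\beta\colon X\to Y$ and $\gamma\colon Y\to X$ that follow arrows. Together, they permute the disjoint union of $X$ and $Y$, so $x$ and $\beta(x)$ always lie on a common closed walk. Hence, for each equivalence class, the strong components in that class cover equally many elements of $X$ and of $Y$. Equivalent components have the same size, so they occur equally often in $X$ and in $Y$.
\end{proof}

\begin{corollary}
Let $X,Y\subseteq W$ be finite braid-compatible sets, and suppose $X$ has a single strong component. Then $\CC X\cong\CC Y$ if and only if $X$ and $Y$ are equivalent. In particular, this holds for any two dual plactic classes in $S_n$.
\end{corollary}

For intervals, the next theorem is due to Liao, Yang, and Yu \cite{LYY}, who also make use of the Bruhat order. The case of greatest elements covers the sets in \cite[Theorem~3.3]{DS}.

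\begin{theorem}\label{thm:onesided}
Let $X,Y\subseteq W$ be convex. Suppose that both have least elements or that both have greatest elements. Then $\CC X\cong\CC Y$ if and only if $X$ and $Y$ are equivalent.
\end{theorem}

\begin{proof}
Let $f\colon\CC X\to\CC Y$ be an isomorphism. First suppose $X$ and $Y$ have least elements $\sigma$ and $\tau$, and put $g=\sigma^{-1}\tau$. Let $X_k$ be the set of elements of $X$ of length $\ell(\sigma)+k$, and define $Y_k$ in the same way using $\tau$. By convexity, $X_k$ generates the submodule $\CC X_{\geq k}$. We prove by induction on $k$ that $x\mapsto xg$ is a descent-preserving bijection $X_k\to Y_k$.

Let $x\in X_k$, and let $t_1,\ldots,t_k$ be the labels of a chain from $\sigma$ to $x$. By the induction hypothesis, right multiplication by $g$ turns this into a chain from $\tau$ to $xg$. We have $f(\widehat x)=p_{t_k}\cdots p_{t_1}f(\widehat\sigma)$, and every element in the support of $f(\widehat\sigma)$ is at least $\tau$ in the Bruhat order. By the lifting property, every element in the support of $f(\widehat x)$ is at least $xg$. Hence
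\begin{equation}\label{eq:lead}
f(\widehat x)\in\CC\,\widehat{xg}+\CC Y_{\geq k+1}.
\end{equation}
It follows that $f(\CC X_{\geq k})\subseteq\CC Y_{\geq k}$, and the same argument for $f^{-1}$ gives equality.

For $y\in Y_k$, the set $Y_{\geq k}\setminus\{y\}$ spans a proper submodule of $\CC Y_{\geq k}$. Therefore $f(y,x)\neq0$ for some $x\in X_k$. By \eqref{eq:lead}, we have $x=yg^{-1}$. This shows that $yg^{-1}\in X_k$ and, by Lemma~\ref{lem:matrix}, that $\Des(yg^{-1})\subseteq\Des(y)$. Exchanging the roles of $X$ and $Y$ completes the induction.

Now suppose $X$ and $Y$ have greatest elements, so that they are finite. In the basis $X$, the transpose of $\pi_s+1$ sends $x$ to $\min(x,sx)$ if this element is in $X$, and to $0$ otherwise. The transpose of $f$ intertwines these operators. The argument above now applies with the weak and Bruhat orders reversed and with ascents in place of descents.
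\end{proof}

The hypothesis on least or greatest elements cannot be dropped, even for sets that are connected, convex, and ascent-compatible.

\begin{example}\label{ex:poset}
Let $A=5173$ and $B=6284$, and let $Z\subseteq S_8$ consist of all shuffles of $A$ and $B$ other than the concatenations $AB$ and $BA$. Put $X=Z\cup\{AB\}$ and $Y=Z\cup\{BA\}$. Then $X$ consists of the shuffles in which $5$ precedes $4$, and $Y$ consists of those in which $6$ precedes $3$. So each is the set of linear extensions of a poset, and hence is connected, convex, and ascent-compatible.

Both $AB$ and $BA$ have descent set $I=\{s_1,s_3,s_5,s_7\}$. Their only neighbors in $Z$ are $s_4AB=51763284$ and $s_4BA=62854173$, which have descent set $I\cup\{s_4\}$ and are covered by no shuffle. Thus, for $x\in\{AB,BA\}$, the vector $\widehat x-\widehat{s_4x}$ is fixed by $p_s$ for $s\in I$ and is killed by every other $p_s$. Both $\CC X$ and $\CC Y$ are therefore the direct sum of $\CC Z$ and the same one-dimensional module.

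However, $AB$ and $BA$ are the only vertices of degree $1$ in $X$ and $Y$, respectively. A right translation from $X$ to $Y$ relabels the letters and sends $AB$ to $BA$. It therefore sends a word beginning with $56$ to a word beginning with $65$. So $X$ and $Y$ are not equivalent.
\end{example}

We do not know whether there is such an example in which the modules are indecomposable.

\section{Counting Compatible Sets}\label{sec:count}

In the rest of the paper, $W$ is $S_n$, $B_n$, or $D_n$, and $n$ is large. Choose a residue $c$ modulo $3$ such that the set
\[V=\{x\in W:\ell(x)\not\equiv c\pmod 3\}\]
has at least $2|W|/3$ elements. Since $V$ contains no three-element chain, all of its subsets are braid-compatible. We first show that this accounts for the whole count, up to a lower-order term in the exponent.

Let $Q_d$ be the lattice of subsets of $\{1,\ldots,d\}$, which is the weak order of a Coxeter group with $d$ commuting generators. The largest size of a subset of $Q_d$ with no three-element chain was determined in \cite{GMNPV}. Braid-compatible sets can have many such chains, but we will see that most of their middle elements can be recovered from a small random sample. The argument is in the spirit of the container method (see \cite{BMS}).

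\begin{lemma}\label{lem:cube}
As $d\to\infty$, the number of braid-compatible subsets of $Q_d$ is at most $2^{(2/3+o(1))2^d}$.
\end{lemma}

\begin{proof}
Let $N=2^d$. Fix $\varepsilon\in(0,1/6)$ and an integer $k$ with $(1-\varepsilon)^{k^2}\leq\varepsilon$. Let $X$ be braid-compatible, and let $R\subseteq Q_d$. Call $y\in Q_d$ \dfn{known} if there is a square with bottom and top in $R\cap X$ whose middle elements are $y$ and an element $y'\in R$. In that case, $y\in X$ if and only if $y'\in R\cap X$. The following sets depend only on $R$ and $R\cap X$:
\begin{itemize}
\item $D$ consists of the elements with fewer than $k$ lower covers in $R\cap X$;
\item $U$ consists of the elements with fewer than $k$ upper covers in $R\cap X$;
\item $E$ consists of the elements outside $D\cup U$ that are not known;
\item $L$ consists of the elements with at least $\varepsilon d$ upper covers in $D$ or at least $\varepsilon d$ lower covers in $U$;
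\item $M=(D\cup U)\setminus L$.
\end{itemize}
Every element is known or lies in $E\cup L\cup M$. Hence $X$ is determined by the four sets $R$, $R\cap X$, $X\cap(E\cup L)$, and $X\cap M$.

Choose $R$ at random, including each element independently with probability $\varepsilon$. Fix $y$, and condition on the part of $R$ outside the rank of $y$. If $y\notin D\cup U$, then there are at least $k^2$ distinct elements $y'$ whose membership in $R$ would make $y$ known. So the expected size of $E$ is at most $\varepsilon N$. Next, the quantity $C=\sup_{a\geq0}a\Pr(\mathrm{Bin}(a,\varepsilon)<k)$ is finite and independent of $d$. The expected number of edges $x\lessdot y$ with $x\in X$ and $y\in D$ is at most $CN$, and the dual statement holds for $U$. So the expected size of $X\cap L$ is at most $2CN/(\varepsilon d)$. For large $d$, we can therefore choose $R$ with $|R|+|E|+|X\cap L|\leq3\varepsilon N$.

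It remains to bound $|M|$. There are $d(d-1)N/4$ chains $x\lessdot y\lessdot z$ in $Q_d$. Since $M$ avoids $L$, at most $\varepsilon d^2N$ of the chains inside $M$ have $y\in D$, and at most $\varepsilon d^2N$ have $y\in U$. An element of rank $r$ lies in at most $(d-r)^2+r(d-r)+r^2=\frac34d^2+(r-\frac d2)^2$ chains, and the sum of $(r-\frac d2)^2$ over $Q_d$ is $dN/4$. Consequently,
\[\tfrac14d(d-1)N\leq2\varepsilon d^2N+\tfrac34d^2(N-|M|)+\tfrac14dN,\]
which gives $|M|\leq(2/3+3\varepsilon)N$ for large $d$.

The number of subsets of $Q_d$ of size at most $3\varepsilon N$ is at most $2^{\eta N}$, where $\eta$ is the binary entropy of $3\varepsilon$. So there are at most $2^{(2/3+3\varepsilon+3\eta)N}$ possibilities for $X$. Now let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $W$ be $S_n$, $B_n$, or $D_n$. As $n\to\infty$, there are $2^{(2/3+o(1))|W|}$ braid-compatible subsets of $W$ and $2^{(1/2+o(1))|W|}$ ascent-compatible subsets of $W$.
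\end{theorem}

\begin{proof}
Let $k=\lfloor n/4\rfloor$, and choose a set $K$ of $d=2k$ commuting simple generators. The cosets $W_Kx$ partition $W$ into copies of $Q_d$. A braid-compatible set meets each copy in a braid-compatible set, so the first estimate follows from Lemma~\ref{lem:cube} and the subsets of $V$.

Every set of elements of even length is ascent-compatible, which gives $2^{|W|/2}$ such sets. For the upper bound, let $X$ be ascent-compatible, and fix a coset. For $s\in K$, the reflection $x^{-1}sx$ is constant on the coset. So within the coset, either $X$ is closed under moving up along edges labeled $s$, or $X$ contains no such edge. The same alternative holds for some $k$ generators, and there are at most $2^{d+1}$ ways to specify them together with the alternative. They split the coset into $2^{d-k}$ copies of $Q_k$. On each copy, $X$ is an independent set or an upper order ideal, and an upper order ideal is determined by the independent set of its minimal elements. By a theorem of Kahn \cite{Kahn}, a $k$-regular bipartite graph with $N$ vertices has at most $(2^{k+1}-1)^{N/(2k)}$ independent sets. Hence the number of possibilities on each coset is at most
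\[2^{d+1}\cdot2^{(k+1)2^d/(2k)}=2^{(1/2+o(1))2^d}.\qedhere\]
\end{proof}

\section{Indecomposable Modules}\label{sec:indec}

A subset of $V$ that meets three different ranks is disconnected, so its module is decomposable. In this section, we alter $V$ on $o(|W|)$ elements in such a way that a large family of its subsets give indecomposable modules.

\subsection{Links}
Let $s,t,r$ denote distinct simple generators such that $t$ commutes with neither $s$ nor $r$. Then $s$ and $r$ commute. A \dfn{link} is a chain of one of the following forms:
\begin{enumerate}[(L1)]
\item $y\lessdot sy$, where $t\in\Des(y)\setminus\Des(sy)$ (here $r$ plays no role);
\item $y\lessdot sy\lessdot tsy$, where $t\notin\Des(y)$ and $r\in\Des(y)\setminus\Des(tsy)$;
\item $tsy\lessdot sy\lessdot y$, where $t\in\Des(y)$ and $r\in\Des(tsy)\setminus\Des(y)$.
\end{enumerate}
The links of the form (L1) are the strong edges. In (L2) and (L3), we call $ty$ the \dfn{shadow} of the link. The generators involved in a link act within four consecutive positions, which we call its \dfn{window}. The defining conditions depend only on the letters in the window.

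\begin{lemma}\label{lem:link}
Let $X$ be braid-compatible, and let $f$ be an endomorphism of $\CC X$. If a link lies in $X$ and has no shadow in $X$, then $f(x,x)$ is the same for all elements $x$ of the link.
\end{lemma}

\begin{proof}
By \eqref{eq:three}, an edge $x\lessdot x'$ in $X$ satisfies $f(x',x')=f(x,x)+f(x',x)$. The last term vanishes if the edge is strong. In (L2) and (L3), the edge labeled $t$ is strong because $r$ commutes with $s$. For the edge labeled $s$, apply \eqref{eq:three} to the generator $t$, taking $(u,v)=(y,sy)$ in (L2) and $(u,v)=(tsy,ty)$ in (L3). This gives, respectively,
\[f(sy,y)=f(tsy,ty)-f(tsy,y)\qquad\text{and}\qquad f(y,sy)=f(ty,tsy)+f(y,tsy).\]
On each right-hand side, the first term is $0$ because $ty\notin X$, and the second is $0$ by Lemma~\ref{lem:matrix} and the condition on $r$.
\end{proof}

A word is \dfn{monotone} if it is increasing or decreasing.

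\begin{lemma}\label{lem:rearrange}
Let $q\geq5$. The graph on the nonmonotone words in $S_q$ that joins the two ends of each link is connected.
\end{lemma}

\begin{proof}
We begin in $S_4$. The eleven nonmonotone words in which $2$ precedes $3$ form the Knuth classes
\[\{2134,2314,2341\},\quad\{1243,1423,4123\},\quad\{2143,2413\},\quad\{2431,4231,4213\}.\]
These are joined by the links $2134\lessdot2143\lessdot2413$ and $1243\lessdot2143\lessdot2413$ of the form (L2) and the link $2143\lessdot2413\lessdot4213$ of the form (L3). Replacing each letter $a$ by $5-a$ takes links to links. Hence two nonmonotone arrangements of four letters are connected whenever the two middle values appear in the same order.

In $S_q$, let $L_b$ be the set of words consisting of a nonmonotone word followed by $b$, and let $R_a$ be the set of words consisting of $a$ followed by a nonmonotone word. These sets cover the nonmonotone words.

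Let $q=5$. Then each $L_b$ and each $R_a$ is a union of two connected halves. The words $12435$, $13245$, and $14325$ show that $L_5\cup R_1$ is connected. Each half of $L_b$ contains a word that begins with the pattern $1243$ or $1324$, so it meets $R_1$ if $b\neq1$ and meets $R_2$ if $b=1$. Each half of $R_a$ contains a word that ends with the pattern $2134$ or $1324$, so it meets $L_5$ if $a\neq5$ and meets $L_4$ if $a=5$. Thus the graph is connected.

If $q\geq6$, then each $L_b$ and each $R_a$ is connected by induction, and $R_a$ meets $L_b$ whenever $a\neq b$.
\end{proof}

\subsection{Grids and slabs}
Divide the first $4\lfloor n/4\rfloor$ positions into consecutive \dfn{blocks} of length $4$. A block of a word is \dfn{active}, with \dfn{state} $0$, $1$, or $2$, if its letters form the pattern $2134$, $2314$, or $2341$, respectively. Let $\nu(x)$ be the number of blocks of $x$ in state $1$. A simple generator affects at most two blocks, so $\nu$ changes by at most $2$ along an edge.

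The \dfn{grid} of $x$ is the set of words obtained from $x$ by permuting the letters within its active blocks so that they stay active. The grids partition $W$. We identify a grid having $d$ active blocks with $\{0,1,2\}^d$, and we call the coordinate sum $|v|$ the \dfn{height} of $v$. On a grid, height and length differ by a constant, and every edge is strong. A grid is \dfn{large} if $d\geq n/100$. Two distinct grids are \dfn{linked} if they contain the two ends of a link.

\begin{lemma}\label{lem:grids}
There is a set $\mathcal G$ of large grids that is connected under linking and covers all but $o(|W|)$ elements of $W$.
\end{lemma}

\begin{proof}
Call the first and the last $\lfloor n/3\rfloor$ letters of a word its \dfn{head} and its \dfn{tail}. Call the word \dfn{rich} if the head and the tail each contain at least $n/100$ active blocks. The blocks of a random word are active independently with probability $1/8$, so the head and the tail each contain $n/96+O(1)$ active blocks on average. Hence all but $o(|W|)$ words are rich. It suffices to connect any two rich words by links whose ends lie in large grids.

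First let $x$ and $x'$ be rich words with the same set of letters. If they have the same head or the same tail, apply Lemma~\ref{lem:rearrange} to the remaining positions. In general, choose $\lfloor n/3\rfloor$ letters that occur in neither tail, and arrange them as a head in which every block is active. Let $y$ and $y'$ be rearrangements of $x$ and $x'$ that keep the respective tails and have this head. Then $x,y,y',x'$ are rich, and consecutive words in this list share a head or a tail.

This proves the lemma for $S_n$. For $B_n$ and $D_n$, it remains to join any two cosets of $S_n$ that contain the ends of an edge $y\lessdot s_0y$. Let $j=1$ in type $B$ and $j=2$ in type $D$, and take $(s,t,r)=(s_0,s_j,s_{j+1})$. Passing from $y$ to $s_0y$ decreases the letter in position $j$, say from $b$ to $a$, and fixes the later letters. Among any three later letters, one lies between $a$ and $b$, or two are greater than $b$, or two are less than $a$. So we can rearrange the later letters of $y$ to achieve
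\[a<z_{j+1}<b,\qquad\text{or}\qquad z_{j+1}>z_{j+2}>b,\qquad\text{or}\qquad z_{j+1}<z_{j+2}<a,\]
while making every block after the first active. In these three cases, $y\lessdot sy$, or $y\lessdot sy\lessdot tsy$, or $ty\lessdot y\lessdot sy$ is a link, respectively. Its ends are rich and lie in the two given cosets.
\end{proof}

Fix such a set $\mathcal G$, and note that
\begin{equation}\label{eq:few}
|\mathcal G|\leq3^{-n/100}|W|.
\end{equation}
Let $G=\{0,1,2\}^d$ be in $\mathcal G$, and let $h\in[d/2,3d/2]$ be an integer such that the elements of heights $h$ and $h+1$ lie in $V$. The \dfn{slab} of $G$ at height $h$ is
\[\{v\in G:|v|\in\{h,h+1\},\ \nu(v)\geq20\}.\]
By the law of large numbers, applied within each grid, the slabs cover all but $o(|W|)$ elements of $V$.

\begin{lemma}\label{lem:slab}
Each slab is connected and has minimum degree at least $n/400-20$.
\end{lemma}

\begin{proof}
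An element of height $h$ has at least $d/4$ coordinates that can be raised, and an element of height $h+1$ has at least $d/4$ that can be lowered. Such a step leaves the slab only if $\nu=20$ and the coordinate equals $1$. This gives the degree bound.

Suppose $h<d$. From any element, alternately raise a $0$ at height $h$ and lower a $2$ at height $h+1$. Each step increases $\nu$, and we eventually reach $\{0,1\}^d$. The part of the slab in $\{0,1\}^d$ consists of two full consecutive ranks, so it is connected. If $h\geq d$, the same steps lead to $\{1,2\}^d$, where the same reasoning applies.
\end{proof}

\subsection{Connecting the slabs}

\begin{proposition}\label{prop:connect}
There is a family of paths in $W$, called \dfn{connectors}, with at most $n^{O(1)}|\mathcal G|$ vertices in total, such that the union $V^*$ of the slabs and the connectors has the following properties.
\begin{enumerate}[\normalfont(I)]
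\item Each connector runs from one slab to another, and the resulting graph on the set of slabs is connected.
\item Each connector is a concatenation of links that have no shadows in $V^*$.
\item No side of a polygon is contained in $V^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \dfn{run} is a path of one or two edges in a grid that changes a single coordinate, either upward from $0$ or downward from $2$. Suppose $y\in G\in\mathcal G$ has $\nu(y)\leq2$, and consider a slab of $G$ at a height $h$ within $4$ of $|y|$. A \dfn{leg} from $y$ to this slab consists of $30$ runs in distinct coordinates and in alternating directions, chosen as follows. Two consecutive runs can change the height by any of $-1,0,1$. We use the first ten runs to reach height $h$ if the leg starts upward, or height $h+1$ if it starts downward. The other twenty runs have one edge each, so they stay in $V$ and end in the slab. Any vertex of the leg outside $V$ has $\nu\leq12$.

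We use connectors of two kinds. Each has two legs, which use disjoint sets of coordinates from a set $C$ of active blocks.
\begin{enumerate}[(a)]
\item Suppose a grid has slabs at heights $h$ and $h+3$. Let $C$ be the set of all its active blocks, and choose $y\in\{0,2\}^d$ with $|y|\in\{h,h+1\}$. Join $y$ to both slabs by legs that start upward.
\item For each pair of linked grids in $\mathcal G$, choose one link between them. Let $C$ be the set of active blocks that are disjoint from its window. Reset the states in $C$, in the same way throughout the link, so that $\lfloor|C|/2\rfloor$ of them are $0$ and the rest are $2$. We still have a link between the same grids, and now $\nu\leq2$ on it. Each end has height within $O(1)$ of the middle height of its grid, so it is within $4$ of the height of a slab. Attach a leg starting upward to the lower end and a leg starting downward to the upper end.
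\end{enumerate}
These connectors satisfy (I) by Lemma~\ref{lem:grids}. Each has $O(1)$ vertices. Its edges have distinct labels, so it is a shortest path and hence an induced path.

We next make different connectors disjoint and nonadjacent. The grid of $sx$ is determined by $s$, the grid of $x$, and the states of $x$ in at most two blocks. So each grid is adjacent to $O(n)$ others. It follows that at most $n^{O(1)}$ connectors meet or are adjacent to any given grid, which also gives the bound on the total number of vertices. Now place the connectors one at a time. Applying one permutation of $C$ to the states of all vertices of a connector produces another connector, which has the same two slabs and meets the same grids. Every vertex of the connector has at least $n/1000$ blocks of $C$ in state $0$ and at least $n/1000$ in state $2$. Its image under a random permutation is therefore uniform on a set of size at least $2^{n/1000}$. Only $n^{O(1)}$ elements of these grids lie on or next to earlier connectors, so some permutation avoids all of them.

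The edges of the legs are links of the form (L1). The shadow of a link in (b) has $\nu\leq4$, so it lies in no slab. It is joined to the connector by an edge that is not part of the connector. So it lies neither on this connector nor on another one. This proves (II).

For (III), consider a three-element chain in $V^*$. One of its elements is outside $V$, so that element lies on a connector and has $\nu\leq12$. The other two have $\nu\leq16$, so they lie in no slab. Hence all three are consecutive vertices of one connector. A connector reverses direction at each junction between its runs and the link in (b), so the chain is a single run or that link. In particular, its two labels do not commute, and two such chains never share an edge. A side of a polygon with $m(s,t)=2$ would contradict the first of these facts, and a side with $m(s,t)\geq3$ would contradict the second.
\end{proof}

\begin{theorem}\label{thm:indec}
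Let $W$ be $S_n$, $B_n$, or $D_n$. As $n\to\infty$, the number of isomorphism classes of indecomposable $H_W(0)$-modules of the form $\CC X$, with $X\subseteq W$ braid-compatible, is $2^{(2/3+o(1))|W|}$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:count}. For the lower bound, recall that a graph with $N$ vertices and minimum degree $\delta>1$ has a dominating set of size at most $N(1+\ln(\delta+1))/(\delta+1)$ \cite[Theorem~1.2.2]{AS}. In a connected graph, a dominating set can be made connected by at most tripling its size, since we can always merge two of its components by adding at most two vertices. Choose such a connected dominating set in each slab, and let $F$ be the union of these sets and the connectors. By Lemma~\ref{lem:slab} and \eqref{eq:few}, we have $|F|=o(|W|)$. Thus $N=|V^*\setminus F|$ is at least $(2/3-o(1))|W|$.

By the prime number theorem, there is a prime $p=|F|+(1/2+o(1))N$. Let $\mathcal X$ be the family of sets $X$ with $F\subseteq X\subseteq V^*$ and $|X|=p$. Then
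\[|\mathcal X|=\binom N{p-|F|}\geq2^{(2/3-o(1))|W|}.\]
Fix $X\in\mathcal X$. It is braid-compatible by Proposition~\ref{prop:connect}(III), and its intersection with each slab is connected by strong edges.

Let $f$ be an idempotent endomorphism of $\CC X$. By Lemma~\ref{lem:link} and Proposition~\ref{prop:connect}, all diagonal entries $f(x,x)$ have a common value $\lambda$. By Lemma~\ref{lem:matrix}, the matrix of $f$ is block triangular when the basis is grouped by descent sets, so each diagonal block is idempotent. Taking traces shows that $\lambda m_I$ is an integer for every $I\subseteq S$, where $m_I$ is the number of elements of $X$ with descent set $I$. The numbers $m_I$ sum to $p$, and at least two of them are nonzero, so their greatest common divisor is $1$. Hence $\lambda$ is an integer. The rank of $f$ is $\lambda p$, so $f$ is $0$ or the identity. Thus $\CC X$ is indecomposable.

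Finally, the number $\kappa$ of strong components of $X$ is at most the number of slabs plus the number of vertices on connectors, so $\kappa\leq n^{O(1)}|\mathcal G|$. If $\CC Y\cong\CC X$, then by Theorem~\ref{thm:strong}, the set $Y$ is obtained by translating each strong component of $X$. There are at most $|W|^\kappa$ such sets $Y$, and $|W|^\kappa=2^{o(|W|)}$ by \eqref{eq:few}. Therefore $\mathcal X$ yields at least $2^{(2/3-o(1))|W|}$ isomorphism classes.
\end{proof}

By the Krull--Schmidt theorem, a module $\CC Y$ has at most $|W|$ isomorphism classes of indecomposable summands. Theorems~\ref{thm:count} and~\ref{thm:indec} therefore give the following.

\begin{corollary}
Among the isomorphism classes counted in Theorem~\ref{thm:indec}, the proportion that occur as a direct summand of $\CC Y$ for some ascent-compatible set $Y\subseteq W$ is at most $2^{-(1/6-o(1))|W|}$.
\end{corollary}

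\end{document}
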